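\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Cl}{\operatorname{Cl}}

\title{A uniqueness theorem for the Somos-5 family of\\ Heron triangles with two rational medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Only one infinite family of Heron triangles with two rational medians is known. It was found by Buchholz and Rathbun, and Hone expressed it in terms of two Somos-5 sequences and asked whether other Somos sequences give further families. The known family is a curve of degree 6 on which the area has 10 distinct zeros. We prove that it is the only family of degree at most 7, and the only family, of any degree, on which the area has at most 11 distinct zeros. In particular, no change of the coefficients, initial values or exponents in Hone's formulae gives a new family. The proof uses the divisor class group of the surface that parametrizes these triangles. Uniqueness without either restriction remains open.
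\end{abstract}

\section{Introduction}

A triangle with sides $a,b,c$ has area $\Delta$, and medians $k,\ell$ to the sides $a,b$, determined by
\begin{equation}\label{X}
\begin{gathered}
4k^2=2b^2+2c^2-a^2,\qquad 4\ell^2=2c^2+2a^2-b^2,\\
16\Delta^2=\big((a+b)^2-c^2\big)\big(c^2-(a-b)^2\big).
\end{gathered}
\end{equation}
Up to signs, the rational solutions with $\Delta\ne0$ are the Heron triangles with two rational medians. They owe their interest to the open question of whether the third median can be rational too \cite[D21]{guy}.

The first example, with sides $(73,51,26)$, is due to Buchholz. With Rathbun he found an infinite family, parametrized by the elliptic curve $E:y^2+xy=x^3+x^2-2x$ \cite{br1,br2}. They related it experimentally to the solutions
$$(S_n)_{n\ge0}:\ 1,1,1,2,3,5,11,\dots,\qquad (T_n)_{n\ge0}:\ 0,1,-1,1,1,-7,8,\dots$$
of the Somos-5 recurrence $S_{n+5}S_n=S_{n+4}S_{n+1}+S_{n+3}S_{n+2}$. Hone proved this relation, and his main theorem includes the following statement.

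\begin{thm}[\cite{hone}]\label{honethm}
For each $n\ge1$ there is a Heron triangle with two rational medians whose semiperimeter $s$ and reduced lengths $s-a,s-b,s-c$ are, in some order, the absolute values of
\begin{gather*}
S_{n+3}S_{n+4}^2T_n^2T_{n+1},\qquad S_{n+2}T_{n+1}T_{n+2}^3T_{n+3},\\
S_{n+1}S_{n+2}^3S_{n+3}T_{n+2},\qquad S_n^2S_{n+1}T_{n+3}T_{n+4}^2 .
\end{gather*}
Up to sign, $k,\ell,\Delta$ are polynomials in the same ten terms.
\end{thm}

These triangles form the \emph{main sequence}. Four sporadic triangles outside it are known \cite{symm,hone}, and it is asked in \cite{hone,unicorns} whether they belong to families built from other Somos sequences. Wang \cite{wang} has excluded many values of one parameter in Buchholz's parametrization, but this does not address the existence of other families.

The equations (\ref{X}) define a surface $X\subset\Proj(1,1,1,1,1,2)$. Its \emph{symmetries} are generated by sign changes of the coordinates and by $(a,k)\leftrightarrow(b,\ell)$. Let $D\subset X$ be an irreducible curve on which $\Delta\not\equiv0$. The \emph{degree} $d$ of $D$ is the number of zeros on $D$ of a general linear form in $a,b,c,k,\ell$. The \emph{length} $\nu$ of $D$ is the number of distinct zeros of $\Delta$ on the normalization of $D$. We call $D$ a \emph{family} if it has infinitely many rational points. Our main result is a converse to Theorem \ref{honethm}.

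\begin{thm}\label{main}
Up to symmetries there is exactly one family with $d\le7$ or $\nu\le11$. It is the image of the curve $y^2=17x^4-10x^2+9$ under
\begin{equation}\label{param}
\begin{gathered}
a+b=5x^2-9,\qquad a-b=xy,\qquad c=x(x^2+3),\\
2\ell+2k=x(5x^2-9),\qquad 2\ell-2k=3y,\qquad \Delta=x^2(x^2-1)(x^2-9).
\end{gathered}
\end{equation}
It has $d=6$ and $\nu=10$, and up to similarity its triangles are precisely those of the main sequence.
\end{thm}

The method, which is to find the Picard group and then use intersection numbers with known curves, follows Stoll and Testa's treatment of the cuboid surface \cite{st}. We describe $X$ as a quotient of a product of curves, as Beauville did for that surface \cite{beau}. The principle that curves of low genus must meet many nodes is familiar from work such as \cite{btv}.

Section 2 describes the divisors on $X$ and derives three inequalities for its curves. Section 3 classifies the real curves of genus at most one in the stated range, and deduces Theorem \ref{main}. Section 4 applies this to Somos sequences, and Section 5 says what is left open.

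\section{The surface and its divisors}

We work over $\mathbb C$ unless stated otherwise, and genus means geometric genus.

\subsection{Lines, nodes and conics}

Put $(x_1,\dots,x_5,w)=(2k,b,a,2\ell,c,4\Delta)$ and $(t_1,\dots,t_5)=(-1,0,1,2,\infty)$. With $Q(t)=c^2t^2+(a^2-b^2-c^2)t+b^2$, the equations (\ref{X}) read
$$x_j^2=Q(t_j)\quad(j\le4),\qquad w^2=-\operatorname{disc}Q .$$
Let $g_j$ change the sign of $x_j$, and let $\iota$ change the sign of $w$. The quotient $Y=X/\iota\subset\Proj^4$ is a smooth quartic del Pezzo surface.

Let $G$ be the $\F_2$-vector space generated by $e_1,\dots,e_5$ with the relation $\sum e_j=0$. The cover $X\to Y$ is branched along the sixteen lines of $Y$, namely
$$L_v:\quad \big((-1)^{v_j}x_j\big)_j=(z-t_1:\dots:z-t_4:1),\qquad v=\textstyle\sum v_je_j\in G .$$
The line $L_v$ meets $L_{v+e_j}$ at $z=t_j$, and meets no other line. We regard $G$ as a graph and call $\{v,v+e_j\}$ an \emph{edge of direction $j$}. The singularities of $X$ are 40 nodes, one for each edge. The cosets of $\langle e_i,e_j\rangle$ are the four \emph{squares of type $ij$}. They partition the edges of directions $i$ and $j$.

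Define characters of $G$ by $\chi_j(e_j)=1$ and $\chi_j(e_i)=-1$ for $i\ne j$. The matrix $(L_v\cdot L_{v'})$ has eigenvalue $4$ on the trivial character, $-4$ on each $\chi_j$, and $0$ on the other characters. Hence a divisor $C$ of degree $d$ on $Y$ has a vector $\alpha=(\alpha_1,\dots,\alpha_5)$ such that
\begin{equation}\label{Y}
C\cdot L_v=\tfrac14\Big(d+\sum_j\alpha_j\chi_j(v)\Big),\qquad C\cdot C'=\tfrac14(dd'-\alpha\cdot\alpha').
\end{equation}
For $\epsilon=\pm1$, the eight lines with $\chi_j(v)=\epsilon$ form the four singular fibres of a conic bundle $\pi_{j,\epsilon}$. Its degree on $C$ is $(d+\epsilon\alpha_j)/2$, so $\alpha_j\equiv d\pmod2$. The group generated by the $g_j$ acts on $\alpha$ by all even changes of sign.

Contracting the five lines $L_{e_j}$ gives the \emph{plane model} of $Y$. There $L_0$ becomes the conic $V=U^2$, the line $L_{e_j}$ becomes the \emph{base point} of this conic with $U=t_j$, and $L_{e_i+e_j}$ becomes the chord joining two base points. The fifteen edges between vertices of the form $e_i+e_j$ will be called \emph{outer}. They correspond to the intersections of chords away from the base points. By a projective transformation we may apply any M\"obius map to the $t_j$.

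\subsection{The divisor class group}

\begin{lem}\label{rank}
The class group $\Cl(X)$ is finitely generated of rank $9$, and $\dim_{\F_2}\Cl(X)/2\le18$.
\end{lem}

\begin{proof}
Let $B$ be the Humbert curve $y_j^2=z-t_j$ $(j\le4)$, and put $y_5=1$. It has genus five and is a $G$-cover of the $z$-line. The formulae $x_j=y_jy_j'$ and $w=\mathrm i(z-z')$ define a finite map $B\times B\to X$ that is invariant under the diagonal action of $G$. Over the plane of quadratics $Q$ these two surfaces have degrees $512$ and $32$. Therefore $X=(B\times B)/G$.

The Jacobian $J$ of $B$ is isogenous to the product of the five double covers of the line branched at four of the $t_j$, and $G$ acts on these factors by distinct characters. Two factors have $j$-invariant $1728$. The others have $j$-invariants $21952/9$ (twice) and $35152/9$, which are not integers, so they have no complex multiplication. The $G$-invariant part of $\operatorname{NS}(B\times B)$ thus has rank $2+\operatorname{rank}\operatorname{End}_G(J)=9$.

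Let $\Pi=\langle\gamma_1,\dots,\gamma_5\mid\gamma_j^2,\ \gamma_1\cdots\gamma_5\rangle$, whose abelianization is $G$. Since $G$ acts freely on $B\times B$ away from the preimages of the nodes, the smooth locus of $X$ has fundamental group $\Pi\times_G\Pi$. Its abelianization is generated by the four elements $(\gamma_i,\gamma_i)$ and the six elements $([\gamma_i,\gamma_j],1)$ with indices at most 4. All have order at most two there, because $\gamma_i$ conjugates $[\gamma_i,\gamma_j]$ to its inverse. The relation $(\gamma_1\gamma_2\gamma_3\gamma_4)^2=1$ makes the product of the last six trivial.

So the first homology of the smooth locus is a quotient of $(\Z/2)^9$. It follows that $X$ has irregularity zero, that $\Cl(X)$ is finitely generated of rank 9, and, by the Kummer sequence, that its 2-torsion has dimension at most 9.
\end{proof}

From now on intersections are taken on the minimal resolution $\tilde X$, and curves are identified with their strict transforms. Let $\rho:\tilde X\to Y$ be the projection, $E_p$ the exceptional curve of the edge $p$, and $\tilde L_v$ the reduced curve over $L_v$. For a divisor $D$, let $(d,\alpha)$ be the data of $\rho_*D$, and set
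$$m_p=D\cdot E_p,\qquad N_j=\sum_{p\text{ of direction }j}m_p,\qquad N=\sum_jN_j,\qquad D^-=\tfrac12(D-\iota D).$$
From $\rho^*L_v=2\tilde L_v+\sum_{p\ni v}E_p$ we get
\begin{equation}\label{vertex}
\rho_*D\cdot L_v=2D\cdot\tilde L_v+\sum_{p\ni v}m_p,\qquad D\cdot\sum_v\tilde L_v=2d-N .
\end{equation}
From $D=\frac12\rho^*\rho_*D-\frac12\sum m_pE_p+D^-$ we get
\begin{equation}\label{int}
D\cdot D'=\tfrac18(dd'-\alpha\cdot\alpha')-\tfrac12\sum_pm_pm_p'+D^-\cdot D'^- .
\end{equation}

On $x_j=0$ the discriminant of $Q$ is a square. This locus therefore splits into complex conjugate curves $F_j$ and $\iota F_j$, and $D\cdot(F_j+\iota F_j)=d-N_j$. Consequently
\begin{equation}\label{real}
D\cdot F_j=D\cdot\iota F_j\quad\text{and}\quad N_j\equiv d\pmod2\qquad\text{if $D$ is defined over $\R$.}
\end{equation}

We shall also use the following curves of genus one and degree 4:
$$D_1:\ x_2=x_3,\ x_1=x_4;\qquad D_2:\ x_2=x_5,\ w=x_1x_3;\qquad D_3:\ x_1=x_3,\ w=2x_2x_5 .$$
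Let $D_2'$ be the image of $D_2$ under $(a,k)\leftrightarrow(b,\ell)$, and put $\eta_1=D_2^-$, $\eta_2=D_2'^-$. Let $\omega$ and $\omega'$ be the adjacency matrices, on the vertex set $\{1,\dots,5\}$, of the complete bipartite graphs $\{1,3\}\times\{2,5\}$ and $\{2,4\}\times\{3,5\}$.

\begin{propn}\label{parity}
If $D$ is defined over $\R$, then $D^-=\beta_1\eta_1+\beta_2\eta_2$ with $\beta=(\beta_1,\beta_2)\in\Z^2$. For two such divisors, $D^-\cdot D'^-=-2\beta\cdot\beta'$. On every square of type $ij$,
\begin{equation}\label{square}
\sum_{p\text{ in the square}}m_p\equiv\beta_1\omega_{ij}+\beta_2\omega'_{ij}\pmod 2 .
\end{equation}
Moreover $g_j\eta_1=\chi_4(e_j)\eta_1$ and $g_j\eta_2=\chi_1(e_j)\eta_2$.
\end{propn}

\begin{proof}
Each of $F_5,D_2,D_2',D_3$ maps isomorphically to a smooth hyperplane section of $Y$, which meets the lines transversally and only at eight of their intersection points. On $\tilde X$ such a curve $D$ is therefore disjoint from $\iota D$, and (\ref{int}) gives $(D^-)^2=-2$.

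We have $g_4D_2=D_2$ and $g_1D_2=g_3D_2=\iota D_2$. The identity $w^2-x_1^2x_3^2=-(b^2-c^2)^2$ shows that $w-x_1x_3$ has divisor $2D_2+2g_2D_2$ on $X$, and also $g_2D_2=g_5D_2$. This gives the action on $\eta_1$, and that on $\eta_2$ follows by symmetry. Every $g_j$ fixes $F_5$. Thus $F_5^-,\eta_1,\eta_2$ belong to distinct characters and are orthogonal.

Since $\operatorname{Pic}Y$ has rank 6, these three classes span the $\iota$-anti-invariant part of $\Cl(X)\otimes\Q$. Their coefficients in $D^-$ are homomorphisms $\Cl(X)\to\frac14\Z$. By (\ref{real}), the first coefficient vanishes for real $D$.

Now consider the map $\Cl(X)/2\to\F_2^{40}$ given by $D\mapsto(m_p\bmod2)$.
\begin{itemize}
\item The $\tilde L_v$ generate the cuts of the graph $G$. These form a space of dimension 15 and are even on all squares.
\item The curve $F_5$ gives all edges of direction 5. This set is even on all squares. It is not a cut, since it meets a pentagon with directions $1,\dots,5$ exactly once.
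\item The curve $D_2$ gives the edges of direction 1 with $v_2\ne v_5$ and those of direction 3 with $v_2=v_5$. Its parity on squares is $\omega$. Likewise $D_2'$ has parity $\omega'$.
\end{itemize}
These images span a space of dimension 18, so by Lemma \ref{rank} the listed curves generate $\Cl(X)/2$. The image $I\subset\frac14\Z$ of $\beta_i$ therefore satisfies $I=\Z+2I$, which forces $I=\Z$. Both sides of (\ref{square}) are now linear on $\Cl(X)/2$, and they agree on generators.
\end{proof}

\subsection{Curves of degree six and three inequalities}

The substitution $a+b=P$, $a-b=xR$, $2\ell+2k=xP$, $2\ell-2k=3R$ reduces (\ref{X}) to
$$8c^2=(x^2-1)P^2+(9-x^2)R^2,\qquad w^2=(P^2-c^2)(c^2-x^2R^2).$$
Direct expansion verifies the following three solutions.
{\small
$$\begin{array}{c|c|c|c|c|c}
&y^2&P&R&c&w\\ \hline
D_4&(9-x^2)(3+x^2)&3-x^2&1+x^2&2x&x(x^2-1)y\\
D_5&9x^4-74x^2+81&3(x^2+3)&y&5x^2-9&12x(x^2-1)(x^2-9)\\
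D_6&17x^4-10x^2+9&5x^2-9&y&x(x^2+3)&4x^2(x^2-1)(x^2-9)
\end{array}$$}%
Each is a birational parametrization of a curve of genus one and degree 6, and $D_6$ is (\ref{param}). We call the images of $D_1,\dots,D_6$ under the symmetries the \emph{special curves}.

\begin{lem}\label{rankzero}
The curves $D_1,\dots,D_5$ have only finitely many rational points.
\end{lem}

\begin{proof}
Each has a nonconstant map over $\Q$ to an elliptic curve $\zeta^2=f(\xi)$, as follows.
$$\begin{array}{c|c|c|c}
&\xi&f(\xi)&\text{conductor}\\ \hline
D_1&w^2/c^4&\xi(\xi+1)(\xi+9)&48\\
D_2&-x_4^2/c^2&\xi(\xi+1)(\xi+9)&48\\
D_3&b^2/c^2&\xi(\xi+1)(\xi+4)&24\\
D_4&-x^2&\xi(\xi-3)(\xi+9)&144\\
D_5&9x^2&\xi(\xi^2-74\xi+729)&30
\end{array}$$
All elliptic curves over $\Q$ with these conductors have rank zero \cite[Table 1]{cremona}.
\end{proof}

\begin{propn}\label{ineq}
Let $D\ne\iota D$ be an irreducible curve defined over $\R$, and let $\mu$ be the number of edges with $m_p=1$. Then $\mu\le N\le2d$, $\mu\le\nu$, and
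\begin{equation}\label{A}
|\alpha|^2\le d^2-16d+16|\beta|^2+4\mu .
\end{equation}
If $D$ is not a special curve of degree 4, then
\begin{equation}\label{B}
N-N_4\le4d-16|\beta_1|,\qquad N-N_1\le4d-16|\beta_2| .
\end{equation}
If $D$ is not a special curve of degree 6, then
\begin{equation}\label{C}
N\le6d-16|\beta_1|-16|\beta_2| .
\end{equation}
\end{propn}

\begin{proof}
The first bounds follow from the definitions and (\ref{vertex}). Suppose that an involution $\sigma$ fixes a reduced curve $\Gamma$ pointwise, and that $\sigma D\ne D$. A local equation of $D$ and its pullback by $\sigma$ agree on $\Gamma$, so
\begin{equation}\label{fix}
D\cdot\sigma D\ge D\cdot\Gamma .
\end{equation}
Take $\sigma=\iota$ and $\Gamma=\sum\tilde L_v$. Then (\ref{vertex}), (\ref{int}) and $\sum(2m_p-m_p^2)\le\mu$ give (\ref{A}).

The curve $D_3$ has $|\beta|=1$ and is fixed by $g_4$, so it has $\beta=(\pm1,0)$. Replace it by $\iota D_3$ if necessary. Then $D_2,\iota g_2D_2,D_3,\iota g_1D_3$ all have $d=4$, $\alpha=0$ and $\beta=(1,0)$. Together they contain each edge of direction other than 4 once, and no other edge. Intersecting $D$ with their sum, and with its images under symmetries, gives (\ref{B}).

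For (\ref{C}) we read off the nodes on $D_5$ and $D_6$, using $4x_1x_4=x^2P^2-9R^2$:
$$\begin{array}{c|c|c|c|c}
&\text{directions }1,4&\text{directions }2,3&\text{direction }5&x_1x_4\text{ in directions }2,3,5\\ \hline
D_5&x=\pm1&x=\pm3&x=\infty&\text{positive}\\
D_6&x=\pm3&x=\pm1&x=0&\text{negative}
\end{array}$$
At each of these points $w$ or $c$ has a simple zero, so both curves have $N_j=2$ for all $j$. By (\ref{A}) and (\ref{B}), both have $\beta=(\pm1,\pm1)$.

Average each curve over the group $\langle\iota g_2,\iota g_3,\iota g_5\rangle$, which preserves $\beta$. The average has $\alpha=0$, and $m_p=\frac14$ in directions 1 and 4. In the other directions it has $m_p=\frac12$ on the twelve edges with the indicated sign of $x_1x_4$, and $m_p=0$ on the rest. By (\ref{int}) its self-intersection is $-\frac32$.

Suppose that $\beta_1\beta_2$ differed for $D_5$ and $D_6$. Then $g_1D_5$ or $\iota g_1D_5$ would have the same average class as $D_6$, so the two averages would share a component. This is impossible, because $D_5$ has length 12 and $D_6$ has length 10.

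Hence, after applying $\iota$ to one of them if necessary, the two averages add up to an effective class with $d=12$, $\alpha=0$, all $m_p=\frac12$ and $\beta=(\pm2,\pm2)$. Applying $g_1$ and $g_4$ gives all four signs of $\beta$. Intersecting these classes with $D$ gives (\ref{C}).
\end{proof}

\section{Proof of main results}

Theorem \ref{main} will follow from a geometric classification.

\begin{thm}\label{class}
Let $D\subset X$ be an irreducible curve of genus at most one, defined over $\R$, on which $w\not\equiv0$. If $d\le7$ or $\nu\le11$, then $D$ is special.
\end{thm}

Fix such a curve $D$. Let $\nu_{j,\epsilon}$ be the number of points of its normalization that lie over the four singular fibres of $\pi_{j,\epsilon}$. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
d+\epsilon\alpha_j\le\nu_{j,\epsilon}\le\nu .
\end{equation}
A zero of $w$ is counted twice in $\nu_{j,+}+\nu_{j,-}$ if it lies at a node of direction other than $j$, and once otherwise. Summing (\ref{RH}) gives $10d\le9\nu$. Thus $d\le9$ in all cases.

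\begin{lem}
If $D=\iota D$, then $D$ is an image of $D_1$ or $D_4$.
\end{lem}

\begin{proof}
Here $D$ is a double cover, with at most four branch points, of a curve $C\subset Y$ of degree $d/2\in\{2,3,4\}$. In this proof $\alpha$ refers to $C$. Its possible values follow from (\ref{Y}) and the adjunction formula $C^2-\deg C=2p_a(C)-2$.

Suppose that $\deg C=4$. Then $\nu\le11$, so at most seven points of the normalization of $C$ lie on the lines. If $\alpha=0$, then $C$ meets all sixteen lines, which needs eight points. Otherwise $C$ is rational and some $|\alpha_j|=2$. A conic bundle then has degree 3 on $C$, and its four singular fibres contain at least $12-4=8$ points. So this case does not occur.

For the other cases use the plane model with $(t_j)=(-3,-1,1,3,\infty)$. The fifteen outer edges give the horizontal point at infinity and the points
$$(0,\pm3),\qquad(\pm1,V)\ \text{with }V\in\{5,9,-7\},\qquad(\pm3,V)\ \text{with }V\in\{1,-3,-15\}.$$
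At none of the finite points is $U^2-V$ a rational square. So none of them lies on a rational tangent to the conic.

If $\deg C=2$, then $C$ is a fibre of a conic bundle and meets eight lines once each. It must therefore pass through at least two nodes. We may assume that one is $\{0,e_j\}$. Then $C$ becomes the tangent at the $j$th base point, and it contains one of the fifteen points. This forces $j=5$. Hence $C$ is unique up to symmetry, and $D_1$ realizes it.

If $\deg C=3$, we may assume that $\alpha=(1,1,1,1,1)$. Then $C$ becomes a line avoiding the base points. It must contain three of the fifteen points, so it is rational and not tangent to the conic. It must therefore contain four of them.

The only such horizontal line is $V=-3$. A non-horizontal line through listed points with $U=1$ and $U=-1$ has intercept $7$, $1$ or $-1$. One through listed points with $U=3$ and $U=-3$ has intercept $-1$, $-7$ or $-9$. Neither kind contains $(0,\pm3)$, so a non-horizontal line through four points would be of both kinds, with intercept $-1$. Its slope would be both $\pm6$ and $\pm\frac23$, which is impossible. Again $C$ is unique up to symmetry, and $D_4$ realizes it.
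\end{proof}

From now on assume that $D\ne\iota D$ and that $D$ is not special. Let $\mathcal O$ be the set of edges with $m_p$ odd, and let $f_j$ be the number of these of direction $j$. By (\ref{real}), $f_j\equiv d\pmod2$. If the squares of type $ij$ are odd, then $f_i+f_j\ge4$.

When $\beta=(\pm1,\pm1)$, the odd types are $12,34,15,25,35,45$. Then $|\mathcal O|\ge\max(8+f_5,\,16-3f_5)$, and so
\begin{equation}\label{weight}
|\mathcal O|\ge10,\quad\text{with equality only if all }f_j=2\text{ and $d$ is even}.
\end{equation}

\begin{lem}
The case $d\le7$ is impossible.
\end{lem}

\begin{proof}
By (\ref{B}) we have $|\beta_i|\le1$. The value $\beta=0$ contradicts (\ref{A}), since $\mu\le2d$. The values $(\pm1,\pm1)$ contradict (\ref{C}) and (\ref{weight}). By symmetry we may take $\beta=(\pm1,0)$.

\emph{Reduction to degree 7.} The types 12 and 35 are odd, so $N-N_4\ge8$, and (\ref{B}) gives $d\ge6$. Using (\ref{A}), $N\le2d$ and $N\equiv d\pmod 2$, we are left with two possibilities:
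\begin{gather*}
d=6,\quad \mu=N=12,\quad |\alpha|^2\le4,\quad N_4=4;\\
d=7,\quad \mu=N=13,\quad |\alpha|^2=5,\quad N_4\in\{1,3,5\}.
\end{gather*}
If $g_4D=D$, then (\ref{square}) for the types $j4$ would give $N_4\in\{0,8\}$. So $g_4D\ne D$, and (\ref{fix}) applies with $\Gamma=F_4+\iota F_4$:
$$d-N_4\le D\cdot g_4D\le\tfrac18(d^2+|\alpha|^2)-2-\tfrac12N_4 .$$
This excludes $d=6$, and gives $N_4=5$ when $d=7$.

\emph{The nodes of $D$.} We may assume that $\alpha=(1,1,1,1,1)$. Then $\rho_*D\cdot L_v$ equals $3,1,2$ for $v=0,\ e_i,\ e_i+e_j$ respectively. By (\ref{vertex}), each $e_i$ lies on exactly one edge of $\mathcal O$. Let $A$ be the set of $i$ for which that edge ends at $0$, so that $|A|$ is 1 or 3. For $i\notin A$, let $\sigma(i)$ be its direction.

By (\ref{square}) on the squares through $0$, the sum modulo 2 of the pairs $\{i,\sigma(i)\}$, $i\notin A$, is the graph $\omega$ plus the cut between $A$ and its complement.
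\begin{itemize}
\item If $A=\{4\}$, this graph has eight edges, which is too many.
\item If $A$ is another singleton, say $\{1\}$, its edges are $13,14,23,35$. Then $\sigma$ never takes the value 4. All edges of $\mathcal O$ of direction 4 are outer, so $N_4\le3$, a contradiction.
\item If $|A|=3$, then $A$ contains no edge of $\omega$. So $A$ is $\{2,4,5\}$ or $\{1,3,4\}$, and $\sigma\equiv4$.
\end{itemize}
When $A=\{1,3,4\}$, we apply $z\mapsto(z+1)/(z-1)$ to the $t_j$ and relabel $1\leftrightarrow2$, $3\leftrightarrow5$. In both cases we then have $A=\{2,4,5\}$ and $(t_j)=(-1,0,1,t,\infty)$, where $t=2$ or $3$.

Take two adjacent outer edges $p,p'$ of directions $i,j$, and let $h$ be the direction of the third outer edge at their common vertex. Then (\ref{square}) says that $m_p+m_{p'}+\omega_{ij}$ is odd exactly when $h\in\{1,3\}$ and $4\in\{i,j\}$. These conditions determine the outer edges of $\mathcal O$ up to complement. One solution consists of all six outer edges of directions 1 and 3, together with the two of direction 4 that avoid $e_1+e_3$. Since $\mathcal O$ has $13-5=8$ outer edges, it is this solution.

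\emph{The equation of $D$.} In the plane model, $D$ becomes a quartic passing simply through the base points, and tangent to the conic at those indexed by $A$. Its equation thus has the form $V^3+A_2(U)V^2+A_3(U)V+A_4(U)$, with $\deg A_i\le i$ and $A_4'(0)=0$. The base points and the eight outer edges show that its restrictions to $U=0$, $U=\pm1$ and $U=t$ are
$$V(V^2-t^2),\qquad(V^2-1)(V\mp t),\qquad(V^2-t^2)(V-t^2).$$
By interpolation, the quartic is
$$V(V^2-U^2)-tU(V-1)(V+U^2)+t^2V(U^2-1)=0 .$$
With $V=uU$ and $U=t/r$ the variables separate:
$$u^2-tu+\frac tu=r^2-r+\frac{t^2}r+1-t^2 .$$

The finite critical values $\lambda$ of the left side are the roots of
$$4\lambda^3+t^2\lambda^2+18t^2\lambda+4t^4-27t^2 .$$
For $t=2,3$ this cubic has no root modulo 5, so it is irreducible over $\Q$. The corresponding cubic for the right side begins $4\lambda^3+(12t^2-11)\lambda^2$. Hence the two sides have no finite critical value in common. The projection to the $r$-line therefore has degree 3 and at least nine branch points. So $D$ has genus at least 3, a contradiction.
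\end{proof}

\begin{lem}
The case $d\in\{8,9\}$, $\nu\le11$ is impossible.
\end{lem}

\begin{proof}
If $|\beta_1|\ge2$, then (\ref{RH}) and (\ref{B}) give
$$2d\le\nu_{4,+}+\nu_{4,-}\le\nu+N-N_4\le4d-21,$$
which is false. The same holds for $\beta_2$. On the other hand, (\ref{A}) gives $16|\beta|^2\ge63-44$. Hence $\beta=(\pm1,\pm1)$. By (\ref{weight}), parity and $|\mathcal O|\le\nu$, we have $|\mathcal O|=d+2$. Recall from (\ref{vertex}) that the number of edges of $\mathcal O$ at $v$ has the parity of $\rho_*D\cdot L_v$.

Let $d=9$. By (\ref{RH}) all $\alpha_j=\pm1$, so $\rho_*D\cdot L_v$ is positive for all $v$ and is even for ten of them. The eleven edges of $\mathcal O$ account for all zeros of $w$, so every vertex lies on one of them. Counting endpoints gives $22\ge2\cdot10+6$, a contradiction.

Let $d=8$. Now (\ref{A}) gives $|\alpha|^2\le8$. By (\ref{Y}), $\rho_*D\cdot L_v$ is positive for all $v$ and is even for at least eight of them. As $20<2\cdot8+8$, some vertex $v$ lies on no edge of $\mathcal O$.

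By (\ref{weight}), $\mathcal O$ has two edges of each direction $j$. Let $u_j\in G/\langle e_j\rangle$ be their difference, which is nonzero. By (\ref{square}), the four edges of directions $i,j$ either occupy all four squares of type $ij$ or occupy them in pairs. In both cases $u_i\equiv u_j$ modulo $\langle e_i,e_j\rangle$. So each $u_j$ with $j\le4$ is represented by one of the two lifts of $u_5$ to $G$. It is the same lift $u$ for all $j$, because $e_5\notin\langle e_i,e_j\rangle$ for $i,j\le4$.

Thus $\mathcal O$ is invariant under translation by $u\notin\{0,e_1,\dots,e_5\}$. The lines $L_v$ and $L_{v+u}$ are disjoint, both meet $\rho(D)$, and neither contains a node from $\mathcal O$. Hence $\nu\ge12$, a contradiction.
\end{proof}

The three lemmas prove Theorem \ref{class}.

\begin{proof}[Proof of Theorem \ref{main}]
A family is defined over $\Q$, and by Faltings' theorem it has genus at most one. By Theorem \ref{class} and Lemma \ref{rankzero}, a family with $d\le7$ or $\nu\le11$ is an image of $D_6$.

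To identify the rational points of $D_6$ we use the following facts from \cite[Section 3]{hone}. The group $E(\Q)$ is generated by a point $\mathcal P$ of infinite order and a point of order two. The signed formulae underlying Theorem \ref{honethm} are the values at $(n+2)\mathcal P$ of a nonconstant map $E\to X$, under which $\Delta$ has at most ten distinct zeros. Translation by the point of order two only changes the signs of sides. The substitution $n\mapsto-n-4$ interchanges $a$ and $b$ up to sign, and the indices $-4\le n\le0$ give $\Delta=0$.

This map sends infinitely many rational points to rational points, so it is defined over $\Q$. Its image is a family of length at most 10, and hence is $D_6$ up to symmetry. The induced map from $E$ to the normalization of $D_6$ is unramified, and $D_6$ has length exactly 10, so this map is an isomorphism.

Finally, a rational point of $D_6$ with $\Delta\ne0$ has $a+b\ne0$, so (\ref{param}) determines rational values of $x$ and $y$. The point therefore comes from $E(\Q)$, and gives a triangle of the main sequence.
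\end{proof}

For example, $(x,y)=(\frac12,\frac{11}4)$ gives the triangle with sides $51,73,26$.

\section{Formulae of Somos type}

The terms of a given parity in a generic Somos-5 sequence, with any coefficients and initial values, have the form $AB^nC^{n^2}\sigma(z_0+n\kappa)$, where $\sigma$ is a Weierstrass sigma function \cite{hones5}. As a function of $z=n\kappa$, each shifted term has one zero modulo the periods. Length therefore bounds from below the number of distinct factors in a formula like that of Theorem \ref{honethm}.

\begin{cor}
Let $a,b,c,k,\ell,\Delta$ be elliptic functions for a common lattice. Suppose that on some set of arguments their values give, up to signs and scale, infinitely many dissimilar Heron triangles with two rational medians. Suppose also that the ratios of the four functions $a\pm b\pm c$ have altogether at most eleven distinct zeros and poles modulo the lattice. Then all these triangles belong to the main sequence.
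\end{cor}

\begin{proof}
The equations (\ref{X}) hold at infinitely many points of the torus, so they hold identically, and the image of the torus is a family. At a point of $X$ with $w=0$, some but not all of the forms $a\pm b\pm c$ vanish. Thus the family has $\nu\le11$, and Theorem \ref{main} applies.
\end{proof}

The corollary covers every such parametrization in which $s,s-a,s-b,s-c$ are monomials, with any exponents, in five consecutive terms of each of two Somos-5 sequences with the same lattice and the same $\kappa$. None of the four sporadic triangles belongs to an infinite family of this kind.

\section{Conclusions}

Any second family of Heron triangles with two rational medians, and in particular any family through a sporadic triangle, has degree at least 8 and length at least 12.

We have not proved that no second family exists. From degree 8 onwards (\ref{A}) no longer excludes $\beta=0$, and further curves of genus one do appear, such as $a+b=3c$. By adjunction the canonical class of $X$ is the hyperplane class, so $X$ is of general type. The recently announced finiteness of rational and elliptic curves on surfaces of general type \cite[Theorem 1.1]{ggl}, deduced there from an inequality of OpenAI, would therefore leave only finitely many families. That statement does not identify them, and it is not used above. Full uniqueness would follow from an explicit bound on their degree, together with an extension of Theorem \ref{main} up to that bound.

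\begin{thebibliography}{99}

\bibitem{symm} Z. B\'acskai, R.H. Buchholz, R.L. Rathbun and M.J. Smith, Symmetries of triangles with two rational medians, preprint (2003).

\bibitem{beau} A. Beauville, A tale of two surfaces, arXiv:1303.1910.

\bibitem{btv} N. Bruin, J. Thomas and A. V\'arilly-Alvarado, Explicit computation of symmetric differentials and its application to quasi-hyperbolicity, arXiv:1912.08908.

\bibitem{br1} R.H. Buchholz and R.L. Rathbun, An infinite set of Heron triangles with two rational medians, Amer. Math. Monthly 104 (1997), 107--115.

\bibitem{br2} R.H. Buchholz and R.L. Rathbun, Heron triangles and elliptic curves, Bull. Austral. Math. Soc. 58 (1998), 411--421.

\bibitem{cremona} J.E. Cremona, Algorithms for Modular Elliptic Curves, 2nd ed., Cambridge University Press, 1997.

\bibitem{guy} R.K. Guy, Unsolved Problems in Number Theory, 3rd ed., Springer, 2004.

\bibitem{hones5} A.N.W. Hone, Sigma function solution of the initial value problem for Somos 5 sequences, Trans. Amer. Math. Soc. 359 (2007), 5019--5034.

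\bibitem{hone} A.N.W. Hone, Heron triangles with two rational medians and Somos-5 sequences, Eur. J. Math. 8 (2022), 1424--1486; arXiv:2107.03197.

\bibitem{unicorns} A.N.W. Hone, Heron triangles and the hunt for unicorns, arXiv:2401.05581.

\bibitem{st} M. Stoll and D. Testa, Curves on the surface of cuboids, arXiv:1009.0388.

\bibitem{wang} Q. Wang, Rational area and coefficient denominators in the perfect triangle problem, arXiv:2612.43942.

\bibitem{ggl} Entire curves on surfaces of general type, preprint, arXiv:2612.24584.

\end{thebibliography}
\end{document}
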